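\documentclass[a4paper,oneside,reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,hmargin=2.2cm,vmargin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\inter}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Sharp plank theorems for cubes with many holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakaev and Polyanskii found the largest cubical hole that can be cut
from a unit cube without making it cheaper to cover by planks.
We extend their theorem from one hole to many.
If $N<2^{d-1}$ axis-parallel cubes of side length
$1-1/(d-\lfloor\log_2N\rfloor)$ are removed from the unit cube in $\R^d$,
in any positions, then covering the rest by finitely many planks still
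requires total width at least one. This follows from a more general
bound for rectangular holes in an arbitrary box.
In the plane we settle the problem for every $N$: the critical side
length is $1/(N+1)$ for odd $N$ and $2/(N+2+\sqrt{N^2+4})$ for even $N$.
None of these side lengths can be increased.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{plank} in $\R^d$ we mean the set of points lying on or between
two parallel hyperplanes. Their distance, assumed positive, is the
\emph{width} of the plank, and the interior of a plank is an
\emph{open plank}. We write $w(K)$ for the width of a thinnest plank
containing a convex body $K$. Solving a problem of
Tarski~\cite{tarski}, Bang~\cite{bang} showed that a finite family of
planks of total width less than $w(K)$ never covers $K$.

A.~Bezdek~\cite{bezdek} raised the question of whether any width can be
saved once a small homothetic hole is cut from $K$.
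White and Wisewell~\cite{white} answered it for polygons,
and more bodies that admit a saving were found in~\cite{spiky}.
Bakaev and Yehudayoff~\cite{disk} showed that a disk with a
sufficiently small concentric hole admits none.

Throughout the paper, boxes, cubes and squares are closed and have
edges parallel to the coordinate axes.
Holes may overlap and need not lie inside the body.

Consider a unit cube in $\R^d$ with one cubical hole of side length $h$.
Bezdek~\cite{bezdek}, for $d=2$, and Smurov, Bogataya, and
Bogatyi~\cite{smurov}, for all $d$, proved that nothing is saved if
$h\le1-1/\sqrt d$. After an improvement for $d=2,3$ in~\cite{ambrus},
Bakaev and Polyanskii~\cite{BP} reached the optimal range $h\le1-1/d$.
Their theorem also allows a rectangular hole whose side lengths add up
to $d-1$. All these proofs cover the hole by an additional plank.
For several holes this takes one plank per hole, and so it requires
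a bound on the sum of their side lengths; compare~\cite{smurov}.

We obtain sharp results for many holes. In the plane the answer is
complete, and it depends on the parity of the number of holes. Put
\[
 h(N):=\begin{cases}
 \dfrac1{N+1}&\text{if $N$ is odd},\\[3mm]
 \dfrac2{N+2+\sqrt{N^2+4}}&\text{if $N$ is even}.
 \end{cases}
\]

\begin{theorem}\label{thm:plane}
Let $N\ge1$, and let $H_1,\ldots,H_N$ be squares of side length $h(N)$.
For a unit square $Q$, every finite family of planks covering
$Q\setminus(\inter H_1\cup\dots\cup\inter H_N)$ has total width at least one.
For any larger side length, this fails for some placement of the holes.
\end{theorem}

The case $h(1)=1/2$ is Bezdek's conjecture, proved
in~\cite[Theorem~1]{BP}. The next values are $h(2)=1-1/\sqrt2$ and $h(3)=1/4$.
In higher dimensions, exponentially many large holes can be removed.

\begin{theorem}\label{thm:boxes}
Let $d\ge2$, and let $Q$ and $H$ be boxes in $\R^d$ with side lengths
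$L_j$ and $h_j$, where $0<h_j\le L_j$. Number the coordinates so that
the gaps $g_j:=L_j-h_j$ satisfy $g_1\le\dots\le g_d$.
Let $H_1,\ldots,H_N$ be translates of $H$, where $1\le N<2^d$, and put
$p:=\lfloor\log_2N\rfloor$. Then every finite family of planks covering
$Q\setminus(\inter H_1\cup\dots\cup\inter H_N)$ has total width at least
\[
 \min\{w(Q),\ g_1+\dots+g_{d-p}\}.
\]
If $h_j\ge L_j/2$ for all $j>d-p$, then for some placement of the holes
this number is the infimum of the total widths of such coverings.
\end{theorem}

For a unit cube and $N=1$ we recover~\cite[Theorem~2]{BP}.
For a unit cube with $N<2^{d-1}$ equal cubical holes, we find that the
largest side length for which no placement saves width is exactly
\[
 1-\frac1{d-\lfloor\log_2N\rfloor}.
\]
For example, nothing is saved by $2^{d-1}-1$ holes of side length $1/2$,
or, when $d\ge10$, by $2^{d-10}$ holes of side length $9/10$.
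We do not determine the critical side length when $d\ge3$ and $N\ge2^{d-1}$.

Following~\cite{BP}, we apply Bang's lemma after rescaling the
coordinates; the use of a linear change of variables in this lemma
goes back to Ball~\cite{ball}. There are two further steps.
First, we add no planks. Instead, we move the points of a grid to
uncovered points that are too far apart to share a hole.
Second, the grid needs room in many coordinate directions at once,
whereas the scales in~\cite{BP} provide room in one.
Most of the work goes into choosing these directions and scales.
In the plane we use a rearrangement argument, and in higher
dimensions we maximize a potential over sets of coordinates.

The map that moves the grid is the Bang map of~\cite{partial}, where it
was used for volume estimates. One term of our potential is modeled on
Rosenthal's potential for congestion games~\cite{rosenthal}.

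\section{Bang's lemma and the reduction to counting}\label{sec:reduction}

Consider open planks
\[
 P_i=\{x\in\R^d:|\langle n_i,x\rangle-s_i|<w_i/2\},\qquad 1\le i\le m,
\]
with unit normals $n_i$, and put $c_{ik}:=|n_{ik}|$.
Given a vector $r=(r_1,\ldots,r_d)$ of positive scales, define
\[
 f_i:=\Bigl(\sum_{k=1}^dr_kc_{ik}^2\Bigr)^{-1},\qquad
 v_i:=\frac{w_if_i}2\,(r_1n_{i1},\ldots,r_dn_{id}),\qquad
 z_\varepsilon:=\sum_{i=1}^m\varepsilon_iv_i
\]
for $\varepsilon\in\{-1,1\}^m$. All the points $z_\varepsilon$ belong to
the origin-centered box with side lengths
\begin{equation}\label{eq:X}
 X_k(r):=\sum_{i=1}^mw_if_ir_kc_{ik}\qquad(1\le k\le d),
\end{equation}
which is called \emph{Bang's box} in~\cite{BP}.

The first assertion of the next lemma is Bang's lemma~\cite{bang} in
rescaled coordinates. The second is an instance of the monotonicity
of subgradients of a convex function.

\begin{lemma}\label{lem:bang}
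Fix $r$. To each $t\in\R^d$ one can assign a point
$x(t)=t+z_{\varepsilon(t)}$ lying in none of the planks $P_i$.
Moreover, this can be done so that for any $t\ne t'$ some coordinate $k$ satisfies
\[
 |x_k(t)-x_k(t')|\ge|t_k-t'_k|>0.
\]
\end{lemma}

\begin{proof}
Use the inner product $[x,y]:=\sum_kx_ky_k/r_k$. We have
$[v_i,x]=\frac12w_if_i\langle n_i,x\rangle$ and
$\langle n_i,v_i\rangle=w_i/2$. Let $\varepsilon(t)$ be a maximizer of
\[
 E_t(\varepsilon):=[t+z_\varepsilon,t+z_\varepsilon]
 -\sum\nolimits_i\varepsilon_iw_if_is_i.
\]
Changing the $i$th sign of $\varepsilon=\varepsilon(t)$ lowers $E_t$ by
\[
 2w_if_i\bigl(\varepsilon_i(\langle n_i,x(t)\rangle-s_i)-w_i/2\bigr).
\]
This number is nonnegative, so $x(t)\notin P_i$.
With $\varepsilon'=\varepsilon(t')$, maximality also gives
\[
 0\le E_t(\varepsilon)-E_t(\varepsilon')+E_{t'}(\varepsilon')-E_{t'}(\varepsilon)
 =2[t-t',z_\varepsilon-z_{\varepsilon'}].
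\]
Hence there is a $k$ with $t_k\ne t'_k$ and
$(t_k-t'_k)(z_\varepsilon-z_{\varepsilon'})_k\ge0$.
This $k$ has the required property.
\end{proof}

Applied to a grid, the lemma yields the criterion used in both theorems.

\begin{lemma}\label{lem:count}
Let $Q$ and $H$ be boxes with positive side lengths $L_k$ and $h_k$, and let
$H_1,\ldots,H_N$ be translates of $H$. Suppose that a vector $r$ and
positive integers $M_1,\ldots,M_d$ satisfy
\[
 M_1\cdots M_d>N\qquad\text{and}\qquad
 X_k(r)+(M_k-1)h_k\le L_k\quad\text{for all }k.
\]
Then $P_1,\ldots,P_m$ do not cover $Q\setminus(\inter H_1\cup\dots\cup\inter H_N)$.
\end{lemma}

\begin{proof}
Place the origin at the center of $Q$. Take the origin-symmetric
$M_1\times\dots\times M_d$ grid with spacing $h_k$ in direction $k$.
For each grid point $t$ we have
$2|x_k(t)|\le(M_k-1)h_k+X_k(r)\le L_k$, so $x(t)$ is an uncovered point of $Q$.
By Lemma~\ref{lem:bang}, any two of these points differ by at least $h_k$
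in some coordinate $k$. Thus the interior of each hole contains at most
one of them, and there are more points than holes.
\end{proof}

We call a family of open planks \emph{normalized} if $\sum_iw_i=1$ and all
$c_{ik}$ are positive. If closed planks of total width less than one cover a
bounded set, then, after tilting them slightly and widening them, we get a
normalized family covering the same set.
For a normalized family we regard $i$ as a random index, chosen with
probability $w_i$, and often omit it. For instance, \eqref{eq:X} becomes
$X_k(r)=\E[fr_kc_k]$.

In the constructions showing sharpness we may ignore the boundaries of
the holes. They lie in finitely many hyperplanes, which can be covered by
planks of arbitrarily small total width.

\section{The planar case}\label{sec:plane}

For a normalized family in $\R^2$, write
\[
 a:=c_1=\frac{2\tau}{1+\tau^2},\qquad b:=c_2=\frac{1-\tau^2}{1+\tau^2},
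 \qquad T:=\E\tau,\qquad S:=\E\tau^2,
\]
where $\tau=\tau_i\in(0,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Put $h:=h(N)$, and assume for a contradiction that a normalized family
covers the square with holes. Exchanging the axes replaces $\tau$ by
$\tau':=(1-\tau)/(1+\tau)$, so we may suppose that $T\le\E\tau'$.
As $\tau+\tau'\le1$, this gives $T\le1/2$.

By Lemma~\ref{lem:count} and Lemma~\ref{lem:planar} below, it is enough to
find positive integers $M_1,M_2$ with $M_1M_2>N$ such that
\begin{equation}\label{eq:goal}
 \beta:=(M_2-1)h\le T\qquad\text{and}\qquad
 1-T-\frac{\beta(1-S)}{2T}\ge(M_1-1)h.
\end{equation}
Since $S\ge T^2$, the left side of the last inequality is at least
$F_\beta(T)$, where
\[
 F_\beta(t):=1-t-\frac\beta2\Bigl(\frac1t-t\Bigr).
\]
This function is concave for $t>0$, so its minimum on an interval is
attained at an endpoint.

Let $\delta:=1-Nh$. If $T\le\delta$, then $(M_1,M_2)=(N+1,1)$
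satisfies~\eqref{eq:goal}. From now on $\delta<T\le1/2$.

Suppose that $N=2n-1$. Then $\delta=h=1/(2n)$, and both
\[
 F_h(h)=\tfrac12-h+\tfrac12h^2\qquad\text{and}\qquad
 F_h(\tfrac12)=\tfrac12-\tfrac34h
\]
are at least $\frac12-h=(n-1)h$. So we take $(M_1,M_2)=(n,2)$.

Suppose that $N=2n$. Then
\[
 h=\frac1{n+1+\sqrt{n^2+1}}<\frac1{2n+1},\qquad
 \delta=\sqrt{n^2+1}-n>h,\qquad \frac1\delta-\delta=2n,
\]
and therefore $F_h(\delta)=nh$. Put $\theta:=\sqrt2-1$, so that
$\delta\le\theta$ and $1/\theta-\theta=2$.
From $\sqrt{n^2+1}\ge(n+1)/\sqrt2$ we get $(n+1)h\le2-\sqrt2$. Hence
\begin{equation}\label{eq:theta}
 F_\beta(\theta)=2-\sqrt2-\beta\ge(n+1)h-\beta.
\end{equation}
If $T\le\theta$, it follows that $F_h(T)\ge nh$, and we take
$(M_1,M_2)=(n+1,2)$.

If $T>\theta$ and $n\ge2$, we take $(M_1,M_2)=(n,3)$.
Indeed, $2h<2/5<\theta$, while $F_{2h}(\theta)\ge(n-1)h$ by~\eqref{eq:theta},
and $F_{2h}(\frac12)=\frac12-\frac32h\ge(n-1)h$ because $h<1/(2n+1)$.

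The remaining case is $T>\theta$ and $n=1$, where $h=1-1/\sqrt2$.
Averaging the inequality
\[
 \tau^2-2\sqrt2\,\tau+1-(\tau'-\tau)=\frac{\tau(\tau-\theta)^2}{1+\tau}\ge0
\]
and using $T\le\E\tau'$, we obtain $S\ge2\sqrt2\,T-1$. Thus
\[
 1-T-\frac{h(1-S)}{2T}\ge\sqrt2-T-\frac hT.
\]
The right side is concave in $T$. It equals $h$ at $T=\theta$ and
$2\sqrt2-5/2>h$ at $T=1/2$. So $(M_1,M_2)=(2,2)$ satisfies~\eqref{eq:goal},
and the lower bound is proved.

For sharpness, it suffices to consider $Q=[0,1]^2$ and a side length $h$
slightly larger than $h(N)$. If $N$ is odd, arrange the holes in a row
filling $[0,Nh]\times[0,h]$. Two planks of total width
$(1-Nh)+(1-h)<1$ cover the rest of $Q$.
If $N=2n$, let $n$ holes fill $[0,nh]\times[0,h]$, and let the others be
their reflections in the center of $Q$. The rest of $Q$ lies in the plank
$nh\le x_1+nx_2\le n+1-nh$, whose width is
$(n+1-2nh)/\sqrt{n^2+1}<1$.
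\end{proof}

\begin{lemma}\label{lem:planar}
For a normalized family in $\R^2$ and any $\beta\in[0,T]$, there is a
vector $r$ with
\[
 X_1(r)\le T+\frac{\beta(1-S)}{2T}\qquad\text{and}\qquad X_2(r)=1-\beta.
\]
\end{lemma}

\begin{proof}
For $r=(q,1)$ we have $X_1(r)=\E x$ and $X_2(r)=\E y$, where
\[
 x:=\frac{qa}{qa^2+b^2},\qquad y:=\frac b{qa^2+b^2}.
\]
As $q$ runs over $(0,\infty)$, the mean $\E y$ decreases continuously from
$\E[1/b]>1$ to $0$. Fix $q$ with $\E y=1-\beta$.
Put $\kappa:=\beta/T\in[0,1]$, and compare $x,y$ with the positive numbers
\[
 \xi:=\tau+\frac\kappa2(1-\tau^2),\qquad \eta:=1-\kappa\tau.
\]
We have $\E\eta=\E y$, and our aim is to show that $\E x\le\E\xi$.

Direct substitution gives $ax+by=a\xi+b\eta=1$. Therefore $y<\eta$ holds
exactly when $x/y>\xi/\eta$, that is, when
$q>\varphi(\tau):=b\xi/(a\eta)$. We can write
\[
 4\varphi(\tau)=2(1-\tau^2)
 +\frac{\kappa(1-\tau)}{1-\kappa\tau}\cdot\Bigl(\frac1\tau+1+\tau+\tau^2\Bigr).
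\]
On $(0,1)$, the first factor of the last product is nonincreasing and takes
values in $[0,1]$. The second is positive and has derivative at most $2\tau$.
Hence $4\varphi'(\tau)\le-4\tau+2\tau<0$.

The ratio $b/a$ also decreases with $\tau$. So it is smaller for the planks
with $y<\eta$ than for all other planks, and there is a constant $\gamma$
such that $(b/a-\gamma)(\eta-y)\le0$ for every plank. As in Chebyshev's
sum inequality, we conclude that
\[
 \E[x-\xi]=\E\Bigl[\frac ba(\eta-y)\Bigr]\le\gamma\,\E[\eta-y]=0.\qedhere
\]
\end{proof}

\section{An elementary estimate}

For $t\ge0$, put
\[
 \omega(t):=\max\Bigl\{1-\frac t2,\ \frac1{1+t}\Bigr\}.
\]
The first entry gives the maximum for $t\le1$ and the second for $t\ge1$.
Thus $\omega$ is convex, decreasing and $\frac12$-Lipschitz, and
$\omega(n)=1/(1+n)$ for every integer $n\ge0$.

\begin{lemma}\label{lem:estimate}
Let $0<f\le1$, $0\le\sigma\le1/2$ and $0\le c\le1$.
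With $u:=\omega(1/f-1+\sigma)$, we have
\[
 3cf\le c^2+2(2c-c^2)u+c^2\bigl(\sigma-2f(1-f)\bigr).
\]
\end{lemma}

\begin{proof}
The claim is the sum of the inequalities
\[
 3f\le4u\qquad\text{and}\qquad 3f\le1+2u+\sigma-2f(1-f),
\]
multiplied by $c(1-c)$ and $c^2$, respectively.

For the first one, monotonicity of $\omega$ gives
$4u\ge\max\{5-2/f,\ 8f/(2+f)\}$. If $f\le2/3$, then $8f/(2+f)\ge3f$.
If $f\ge2/3$, then $5-2/f-3f=(3f-2)(1-f)/f\ge0$.

For the second one, the Lipschitz bound gives
$2u+\sigma\ge2\omega(1/f-1)=\max\{3-1/f,\ 2f\}$. Hence
\[
 1+2u+\sigma-2f(1-f)-3f\ge
 \max\Bigl\{\frac{(1-f)^2(2f-1)}f,\ (1-f)(1-2f)\Bigr\}\ge0.\qedhere
\]
\end{proof}

\section{Many rectangular holes in arbitrary dimension}\label{sec:boxes}

Let $d\ge2$ and $[d]:=\{1,\ldots,d\}$. To a normalized family we attach a
function $\Phi$ on the subsets of $[d]$. The numbers $W_k:=\E c_k^2$ are
positive and add up to one. For $j\ne l$, put
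\[
 K_{jl}=K_{lj}:=\frac{W_jW_l}{1-\max_{k\ne j,l}W_k},
\]
where a maximum over the empty set is zero.
Define a random set $R\subset[d]$ by first choosing the random index $i$
and then including each $k$ independently with probability
$2c_{ik}-c_{ik}^2\in(0,1)$. Set
\[
 \Phi(D):=\frac13\sum_{k\in D}W_k
 +\frac23\,\E\sum_{n=1}^{|R\cap D|}\frac1n
 -\frac16\sum_{\substack{j<l\\ j,l\notin D}}K_{jl}.
\]
For $j\notin D$, the increment $\Delta_j(D):=\Phi(D\cup\{j\})-\Phi(D)$ equals
\begin{equation}\label{eq:increment}
 \Delta_j(D)=\frac13W_j+\frac23\,\E\frac{\mathbf 1_{j\in R}}{1+|R\cap D|}
 +\frac16\sum_{l\notin D\cup\{j\}}K_{jl}.
\end{equation}
The set $D$ will consist of the directions in which we allow Bang's box
to have length one. The increments will bound its other side lengths.

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
We may assume that the stated minimum is positive and, after scaling,
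that it equals one. Then $L_k\ge1$ for all $k$, and $g_1+\dots+g_{d-p}\ge1$.
Assume for a contradiction that a normalized family covers the box with holes.

Choose $D\subset[d]$ maximizing $\Phi(D)-\sum_{k\in D}g_k$.
Adding or deleting one element shows that
\[
 \Delta_j(D)\le g_j\quad(j\notin D),\qquad
 g_k\le\Delta_k(D\setminus\{k\})\quad(k\in D).
\]
By Lemma~\ref{lem:budget} below, $\sum_{k\in D}g_k<1$. Any $d-p$ gaps add up
to at least one, so $|D|\le d-p-1$. Lemma~\ref{lem:scales} below provides a
vector $r$ with
\[
 X_k(r)\le1\le L_k\quad(k\in D),\qquad
 X_j(r)\le\Delta_j(D)\le L_j-h_j\quad(j\notin D).
\]
Take $M_k=1$ for $k\in D$ and $M_j=2$ for $j\notin D$. The product of these
numbers is at least $2^{p+1}>N$, so Lemma~\ref{lem:count} gives a contradiction.

For sharpness, let $Q=\prod_j[0,L_j]$ and suppose that $h_j\ge L_j/2$ for
$j>d-p$. Then $2^p\le N$ translates of $H$ suffice to cover
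\[
 \prod_{j\le d-p}[0,h_j]\times\prod_{j>d-p}[0,L_j].
\]
The rest of $Q$ is covered by the planks $h_j\le x_j\le L_j$ with $j\le d-p$
and $g_j>0$, whose total width is $g_1+\dots+g_{d-p}$.
Alternatively, one plank of width $w(Q)$ covers all of $Q$.
\end{proof}

\begin{lemma}\label{lem:budget}
For a normalized family and every $D\subset[d]$,
\[
 \sum_{k\in D}\Delta_k(D\setminus\{k\})<1.
\]
\end{lemma}

\begin{proof}
Fix $l$, and let $W_j$ be the largest of the numbers $W_k$ with $k\ne l$.
Since $W_j\le1-W_k$ for all $k\ne j$, we have $K_{jl}\le W_l$. Also,
\[
 \sum_{k\ne j,l}K_{kl}=\frac{W_l}{1-W_j}\sum_{k\ne j,l}W_k\le W_l.
\]
Thus $\sum_{k\ne l}K_{kl}\le2W_l$. Now \eqref{eq:increment} gives
\begin{align*}
 \sum_{k\in D}\Delta_k(D\setminus\{k\})
 &=\frac13\sum_{k\in D}W_k+\frac23\,\mathbb P(R\cap D\ne\varnothing)
   +\frac16\sum_{l\notin D}\sum_{k\in D}K_{kl}\\
 &<\frac13\sum_{k\in D}W_k+\frac23+\frac13\sum_{l\notin D}W_l=1.
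\end{align*}
The inequality is strict because $R$ is empty with positive probability.
\end{proof}

\begin{lemma}\label{lem:scales}
For a normalized family and every proper subset $D$ of $[d]$, there is a
vector $r$ such that
\[
 X_k(r)\le1\quad\text{for all }k\in D\qquad\text{and}\qquad
 X_j(r)\le\Delta_j(D)\quad\text{for all }j\notin D.
\]
\end{lemma}

\begin{proof}
If $D=\varnothing$, take $r=(1,\ldots,1)$. Then
\[
 X_j(r)=\E c_j\le\E\bigl[\tfrac13c_j^2+\tfrac23(2c_j-c_j^2)\bigr]\le\Delta_j(D).
\]

Let $D\ne\varnothing$. We select $r$ by a compactness argument similar to
the one in~\cite[Section~5]{BP}. The vectors $r$ with
\[
 r_j=1\quad(j\notin D),\qquad r_k\ge2\ \text{ and }\ X_k(r)\le1\quad(k\in D)
\]
form a closed set. It is nonempty: if $r_k=2$ for all $k\in D$, then
$1/f\ge1+c_k^2\ge2c_k$ for these $k$, and so $X_k(r)\le1$.
If the set is unbounded, then it contains a sequence along which every
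$f_i$ tends to zero, because all $c_{ik}$ are positive.
Along this sequence $X_j(r)\to0<\Delta_j(D)$ for all $j\notin D$, and we
are done. Otherwise, choose $r$ in the set with the largest sum of coordinates.
Increasing $r_k$ decreases every $X_l(r)$ with $l\ne k$, so maximality forces
\[
 X_k(r)=1\qquad\text{for all }k\in D.
\]
We show that this $r$ works.

Put
\[
 \sigma:=\sum_{k\in D}\frac1{r_k},\qquad
 V:=\sum_{k\in D}c_k^2,\qquad B:=\sum_{k\in D}r_kc_k^2,\qquad G:=2f(1-f).
\]
Here $\sigma$ is a constant, while $V$, $B$ and $G$ depend on the plank.
Since $B\ge2V$, we have
\[
 1/f=1-V+B\ge1+B/2\ge\sqrt{2B}.
\]
In particular, $f\le1$, $0\le G\le1/2$ and $f^2B\le1/2$.
For $k\in D$ we have $1=X_k(r)^2\le\E[f^2r_k^2c_k^2]$.
Dividing by $r_k$ and summing over $k\in D$, we get
\begin{equation}\label{eq:sigma}
 \sigma\le\E[f^2B]\le\frac12.
\end{equation}

We need a finer bound on $\sigma$ as well. Note that
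$fB-V=(1-V)(1-f)\ge0$, so $V/B\le f$. By the Cauchy--Schwarz inequality,
$\sum_{k\in D}c_k^2/r_k\ge V^2/B$. Therefore
\[
 f^2B-\sum_{k\in D}\frac{c_k^2}{r_k}\le(fB-V)\Bigl(f+\frac VB\Bigr)
 \le(1-V)G=\sum_{l\notin D}c_l^2G.
\]
Fix $j\notin D$ and let $W^*:=\max_{k\in D}W_k$.
Taking means and using~\eqref{eq:sigma}, we obtain
\[
 \sigma(1-W^*)\le\E[c_j^2G]+\frac12\sum_{l\notin D\cup\{j\}}W_l.
\]
Multiply this by $W_j/(1-W^*)$, which is at most one.
Since $W_jW_l/(1-W^*)\le K_{jl}$ for $l\notin D\cup\{j\}$, it follows that
\begin{equation}\label{eq:capacity}
 \E\bigl[c_j^2(\sigma-G)\bigr]=\sigma W_j-\E[c_j^2G]
 \le\frac12\sum_{l\notin D\cup\{j\}}K_{jl}.
\end{equation}

Next we estimate the middle term of~\eqref{eq:increment}.
Since $2c_k\le r_kc_k^2+1/r_k$, the mean of $|R\cap D|$ conditional on $i$ is
\[
 \sum_{k\in D}(2c_k-c_k^2)\le B+\sigma-V=\frac1f-1+\sigma.
\]
Conditional on $i$, the event $j\in R$ is independent of $R\cap D$.
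Also, $1/(1+|R\cap D|)=\omega(|R\cap D|)$. Jensen's inequality for the
convex decreasing function $\omega$ now yields
\begin{equation}\label{eq:jensen}
 \E\Bigl[(2c_j-c_j^2)\,\omega\Bigl(\frac1f-1+\sigma\Bigr)\Bigr]
 \le\E\frac{\mathbf 1_{j\in R}}{1+|R\cap D|}.
\end{equation}

By~\eqref{eq:sigma}, Lemma~\ref{lem:estimate} applies to each plank with
$c=c_j$. Averaging it and inserting \eqref{eq:capacity}
and~\eqref{eq:jensen}, we arrive at
\[
 3X_j(r)=\E[3c_jf]\le W_j+2\,\E\frac{\mathbf 1_{j\in R}}{1+|R\cap D|}
 +\frac12\sum_{l\notin D\cup\{j\}}K_{jl}=3\Delta_j(D).\qedhere
\]
\end{proof}

\end{document}
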